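\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\1}{{\bf 1}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Hadamard powers of Green functions\\ and their Markov processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every power $\alpha\ge1$ of the Green function of a transient Markov process is again a Green function, provided it satisfies the integrability condition that transience imposes. No symmetry, duality, continuity or boundedness is assumed. We also prove that the new process is the original one observed along an increasing family of stopping times. For matrices the stopping rule is explicit, and this answers a question of Dellacherie, Mart\'{\i}nez and San Mart\'{\i}n. Finally, we show that $k$ independent copies of a chain with potential $U$ have a common point in a given set with probability at most that with which the chain of the $k$-th Hadamard power of $U$ hits the set, and at least $2^{-k}$ times it.
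\end{abstract}

\noindent{\bf Running title:} Hadamard powers of Green functions.

\section{Introduction and Basic Notations}

Let $P$ be a substochastic matrix of spectral radius less than one. The inverse $M$-matrix
$$
U=(\II-P)^{-1}=\sum_{n\ge0}P^n
$$
is the {\bf potential} of the Markov chain with kernel $P$: the entry $U_{xy}$ is the mean number of visits to $y$ from $x$. Its {\bf Hadamard power} $U^{(\alpha)}$ has entries $U_{xy}^\alpha$.

Neumann \cite{neumann} conjectured that Hadamard squares of inverse $M$-matrices are inverse $M$-matrices. This holds for every real exponent $\alpha\ge1$, by Chen \cite{chen04,chen07} and by Dellacherie, Mart\'{\i}nez and San Mart\'{\i}n \cite{dms}. Moreover \cite[Theorem 2.3]{dms}, there is a substochastic matrix $Q_\alpha$ such that
\begin{equation}\label{Qalpha}
U^{(\alpha)}=(\II-Q_\alpha)^{-1}.
\end{equation}
The proof is algebraic, and \cite{dms} leaves open how the chains with kernels $P$ and $Q_\alpha$ are related.

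It is also natural to ask whether (\ref{Qalpha}) is a fact about all Markov processes. Eisenbaum \cite{eisenbaum} extended it to finite continuous Green functions, a case in which the process hits points. Dellacherie, Duarte, Mart\'{\i}nez, San Mart\'{\i}n and Vandaele \cite{ddmsv} treated the singular Green function of Brownian motion in a regular open set, for powers and, in the plane, for exponentials. Both works start from the matrix theorem. Here we settle both questions for powers. Our argument works directly on the state space.

\medskip

In what follows $X$ is a Borel right process (see \cite{sharpe}). That is, $X$ is a normal, right-continuous, strong Markov process with a Borel transition function, on a metrizable Lusin space $E$ with an isolated cemetery $\partial$. We put $X_\infty=\partial$, and functions on $E$ vanish at $\partial$. The potential kernel is
$$
Uf(x)=\EE_x\int_0^\infty f(X_t)\,dt .
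$$
We always assume that $X$ is {\bf transient}: there is a Borel function $g_0$ with $0<g_0\le1$ and $Ug_0\le1$. A function $s\ge0$ is {\bf excessive} if $\EE_x s(X_t)\uparrow s(x)$ as $t\downarrow0$, for every $x$. A Borel set $B$ has {\bf potential zero} if $U\1_B=0$.

\begin{definition}
A Borel function $u:E\times E\to[0,\infty]$ is a Green function of $X$ with respect to a $\sigma$-finite measure $m$ if $u(\cdot,y)$ is excessive for every $y$ and
$$
Uf(x)=\int u(x,y)f(y)\,m(dy)\qquad\hbox{for all }x\in E\hbox{ and Borel }f\ge0 .
$$
\end{definition}

\begin{definition}
A Markov process $Y$ on a subset $D$ of $E$ is {\bf embedded} in $X$ if the following holds for every $x\in D$. There is a filtered probability space carrying a copy of $X$ started at $x$, strong Markov for that filtration, and a nondecreasing right-continuous family of stopping times $T_t\in[0,\infty]$, such that $(X_{T_t})_{t\ge0}$ has the law of $Y$ started at $x$.
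\end{definition}

Thus a path of $Y$ is obtained by deleting pieces of a path of $X$, without looking into the future. This is a form of subordination in the wide sense (see \cite{simon}). In Bochner's subordination, $T$ is a subordinator independent of $X$.

The next theorem collects the classical results on $X$ that we use. For (a) and (b) see \cite{sharpe,dm}. Part (c) is Rost's theorem \cite{rost}; see \cite{fitz} for right processes.

\begin{theorem}\label{classical}
Let $X$ be a transient Borel right process.
\begin{itemize}
\item[(a)] If $s$ is excessive, then $t\mapsto s(X_t)$ is almost surely right-continuous, and $\varphi(s)$ is excessive for every continuous, concave, nondecreasing $\varphi$ with $\varphi(0)=0$. If $X$ has a Green function, then excessive functions are Borel.
\item[(b)] If $g\ge0$ is Borel, $s$ is excessive and $Ug\le s$ on $\{g>0\}$, then $Ug\le s$ on $E$.
\item[(c)] Let $\mu,\mu'$ be finite measures on $E$ with $\mu'U\le\mu U$. Then there is a stopping time $\tau$, for the filtration of $X$ enlarged by an independent uniform variable, such that $\PP_\mu(X_\tau\in B)=\mu'(B)$ for all Borel $B\subset E$.
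\end{itemize}
\end{theorem}

Two of our tools come from other settings. The route from domination by a single potential to the full maximum principle goes back to the potential theory of function kernels; see Kishi \cite{kishi}. Embedding a discrete approximation and passing to a weak limit is the method of Monroe \cite{monroe} for martingales.

\section{Main Results}

\begin{theorem}\label{main}
Let $X$ be a transient Borel right process with Green function $u$ with respect to $m$, and let $\alpha\ge1$. Assume that there is a Borel function $h:E\to(0,\infty)$ such that
\begin{equation}\label{proper}
\int u(x,y)^\alpha h(y)\,m(dy)<\infty\qquad\hbox{for every }x\in E .
\end{equation}
Then $h$ can be chosen so that these integrals are bounded in $x$. For every such choice there are a Borel set $D\subset E$, whose complement has potential zero, and a transient Borel right process $Y$ on $D$ such that
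\begin{itemize}
\item[(i)] $u^\alpha$ is a Green function of $Y$ with respect to $hm$;
\item[(ii)] $Y$ is embedded in $X$;
\item[(iii)] $s^\alpha$ is excessive for $Y$ whenever $s$ is excessive for $X$.
\end{itemize}
\end{theorem}

The Green function of any transient process satisfies the finiteness that (\ref{proper}) asks of $u^\alpha$. The function $h$ only fixes the speed of $Y$. The theorem can be applied again to $Y$, so the processes attached to increasing exponents are successively embedded in one another.

In the usual Euclidean examples there is no exceptional set and the reference measure can be kept.

\begin{corollary}\label{euclid}
Let $E$ be an open subset of $\RR^d$ and $m$ the Lebesgue measure. Assume that the paths of $X$ have left limits in $E$ before their lifetime and that $u$ is locally bounded off the diagonal. Let $\Phi:(0,1)\to(0,\infty)$ be decreasing with $\Phi(0+)=\infty$, and assume that every point has a neighbourhood $V$ on which, for some $c$,
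$$
c^{-1}\Phi(|z-y|)\le u(z,y)\le c\,\Phi(|z-y|),\qquad y\ne z\in V .
$$
Let $\alpha\ge1$. Then $u^\alpha$ is the Green function, with respect to $m$, of a transient right process on $E$ if and only if
$$
\int_0^1\Phi(r)^\alpha r^{d-1}dr<\infty .
$$
In that case this process is embedded in $X$.
\end{corollary}

This applies to Brownian motion, and to symmetric uniformly elliptic diffusions in divergence form with measurable coefficients, in any open set where they are transient. The exponents are $1\le\alpha<d/(d-2)$ for $d\ge3$ and all $\alpha\ge1$ for $d=2$. For Brownian motion in the whole of $\RR^d$, $d\ge3$, the new process is a symmetric stable process, whose embedding is classical.

\begin{example}
Suppose that a Borel right process has Borel transition densities $p_t(x,y)\le Ct^{-d/2}$ that satisfy the Chapman--Kolmogorov equations. Its space-time process has Green function $p_{t-s}(x,y)\1_{\{s<t\}}$, and (\ref{proper}) holds with $h(t,y)=e^{-|t|}$ for $1\le\alpha<1+2/d$. So these powers of the heat kernel are Green functions of embedded space-time processes.
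\end{example}

For matrices the embedding is given by a simple rule. We put $0/0=1$.

\begin{theorem}\label{rule}
Let $U=(\II-P)^{-1}$ be a potential, $\alpha\ge1$, $Q=Q_\alpha$ and $N=(\II-Q)U$. Then $N\ge0$. Read a path of the chain with kernel $P$, recording its initial state. If the last recorded state is $x$ and the present state is $y$, record $y$ with probability
$$
a_{xy}=\frac{Q_{xy}}{Q_{xy}+N_{xy}} .
$$
After a success, repeat the test at the same place, now with $x=y$. After a failure, advance one step. Then the recorded states form a Markov chain with kernel $Q$.
\end{theorem}

The inequality $N\ge0$ also follows from \cite[Theorem 2.1]{dms}, where $N^{-1}$ is shown to be an $M$-matrix. Between two records the rule is a local rule in the sense of Lov\'asz and Winkler \cite{lw}. The next example shows that Bochner's subordination would not suffice.

\begin{example}\label{three}
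For simple random walk killed outside $\{1,2,3\}$ and $\alpha=2$,
$$
U=\frac12\begin{pmatrix}3&2&1\\2&4&2\\1&2&3\end{pmatrix},\quad
Q=\frac1{16}\begin{pmatrix}8&2&0\\2&11&2\\0&2&8\end{pmatrix},\quad
N=\frac1{16}\begin{pmatrix}10&4&2\\1&6&1\\2&4&10\end{pmatrix}.
$$
Suppose that $Q=\sum c_nP^n$ with $c_n\ge0$. Since $Q_{13}=0$, we have $c_n=0$ for even $n\ge2$. Then $Q_{11}=Q_{22}$, which is false.
\end{example}

Our last theorem gives a second relation between the chains: adding exponents corresponds to intersecting ranges. Fix a starting point $x$, and let $R^\alpha$ be the set of states visited by the chain with kernel $Q_\alpha$.

\begin{theorem}\label{inter}
Let $U$ be a potential matrix, $\alpha_1,\dots,\alpha_k\ge1$ and $\alpha=\alpha_1+\dots+\alpha_k$. Let $R_1,\dots,R_k$ be independent, with $R_i$ distributed as $R^{\alpha_i}$. Then, for every set $A$ of states,
$$
2^{-k}\,\PP(R^\alpha\cap A\ne\emptyset)\le
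\PP(R_1\cap\dots\cap R_k\cap A\ne\emptyset)\le
\PP(R^\alpha\cap A\ne\emptyset).
$$
\end{theorem}

The upper bound is an equality when $A=\{y\}$, since both sides equal $(U_{xy}/U_{yy})^\alpha$. The lower bound is a second moment estimate of the kind used in \cite{bpp}. That such estimates are sharp up to constants was discovered by Fitzsimmons and Salisbury \cite{fs}. For two chains the factor lost is $1024$ in Salisbury \cite{salisbury} and $64$ in Lyons, Peres and Schramm \cite{lps}, whose results also allow unrelated chains. The new point is the upper bound by a single Markov chain with no loss, whatever the value of $k$. For Brownian motion it gives the following inequality, previously known up to a constant \cite{fs,peres}.

\begin{corollary}\label{cauchy}
Let $B^1,B^2$ be independent Brownian motions and $C$ a symmetric Cauchy process in $\RR^3$, all started at $0$. For every compact set $A$ not containing $0$,
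$$
\PP\big(B^1[0,\infty)\cap B^2[0,\infty)\cap A\ne\emptyset\big)\le\PP(C\hbox{ hits }A).
$$
\end{corollary}

We do not claim Theorem \ref{inter} for general right processes.

\section{Proof of Theorem \ref{main} and Corollary \ref{euclid}}

\subsection{The resolvent}

The exponent enters through the following lemma.

\begin{lemma}\label{holder}
Let $f:E\to[0,\infty)$ be Borel, let $s$ be excessive, and put $F(z)=\int u(z,y)^\alpha f(y)\,m(dy)$. If $F\le s^\alpha$ on $\{f>0\}$, then $F\le s^\alpha$ on $E$.
\end{lemma}

\begin{proof}
Fix $x$. By transience $u(x,\cdot)$ is finite $m$-almost everywhere. The hypothesis is inherited by smaller nonnegative functions $f$. So, by monotone convergence, we may assume that $f$ is integrable and that $u(x,\cdot)$ is bounded on $\{f>0\}$. Then $F(x)<\infty$, and we may assume $F(x)>0$.

Put $g=u(x,\cdot)^{\alpha-1}f$. H\"older's inequality for the measure $fm$ gives
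$$
Ug(z)\le F(z)^{1/\alpha}F(x)^{1-1/\alpha}\qquad(z\in E).
$$
Hence $Ug\le F(x)^{1-1/\alpha}s$ on $\{g>0\}$, and by Theorem \ref{classical}(b) this holds everywhere. Since $Ug(x)=F(x)$, we get $F(x)^{1/\alpha}\le s(x)$.
\end{proof}

Let $A_n$ be the set where the integral in (\ref{proper}) is at most $n$. The lemma, with $s=n^{1/\alpha}$, gives $\int_{A_n}u(z,\cdot)^\alpha h\,dm\le n$ for all $z$. Replacing $h$ by $h\sum_{n\ge1}2^{-n}n^{-1}\1_{A_n}$ proves the first assertion of Theorem \ref{main}. From now on $\nu=hm$, and
$$
Wf(x)=\int u(x,y)^\alpha f(y)\,\nu(dy)
$$
is a bounded kernel, acting on bounded Borel functions.

\begin{lemma}\label{fixed}
For every $\lambda>0$ and every bounded excessive $s$ there is a bounded Borel $f\ge0$ with $f+\lambda Wf=s^\alpha$.
\end{lemma}

\begin{proof}
Let $\nu_0$ be a finite measure equivalent to $\nu$, and let
$$
{\cal K}=\{f\in L^2(\nu_0):\ 0\le f\le\|s\|_\infty^\alpha\}.
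$$
This set is convex and weakly sequentially compact. The map $\Gamma f=(s^\alpha-\lambda Wf)^+$ sends ${\cal K}$ into itself. If $f_n\to f$ weakly in ${\cal K}$, then $Wf_n(x)\to Wf(x)$ for each $x$, because the $f_n$ are uniformly bounded and $W(x,\cdot)$ has a density in $L^1(\nu_0)$. So $\Gamma f_n\to\Gamma f$ in norm. Thus $\Gamma$ is continuous with compact range, and Schauder's theorem gives a fixed point.

As $Wf$ depends only on the class of $f$, we can choose the representative for which $f=(s^\alpha-\lambda Wf)^+$ everywhere. Then $\lambda Wf\le s^\alpha$ on $\{f>0\}$. By Lemma \ref{holder} this holds on $E$, so the positive part can be removed.
\end{proof}

Choose Borel sets $E_k\uparrow E$ with $\nu(E_k)<\infty$. For bounded Borel $f\ge0$ put
\begin{equation}\label{trunc}
\phi_k^f=\int_{E_k}\big(u(\cdot,y)\wedge k\big)^\alpha f(y)\,\nu(dy),
\qquad\hbox{so that}\quad\phi_k^f\uparrow Wf .
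\end{equation}
With $c=\alpha k^{\alpha-1}$, both $c(r\wedge k)$ and $c(r\wedge k)-(r\wedge k)^\alpha$ are concave nondecreasing functions of $r$. Integrals of excessive functions are excessive. Therefore $\phi_k^f$ is a difference of two bounded excessive functions, and $\phi_k^f(X_t)$ is almost surely right-continuous.

\begin{proposition}\label{resolvent}
For every $\lambda>0$ the operator $\II+\lambda W$ is invertible, and $W_\lambda=(\II+\lambda W)^{-1}W$ is a nonnegative kernel. For every excessive $s$,
\begin{equation}\label{super}
\lambda W_\lambda(s^\alpha)\le s^\alpha,\qquad \lambda W_\lambda s\le s .
\end{equation}
In particular $\lambda W_\lambda\1\le\1$ and $\lambda W_\lambda\phi_k^f\le\phi_k^f$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of $\lambda>0$ for which $\II+\lambda W$ has an inverse $G_\lambda$ that is a difference of two bounded nonnegative kernels. By the Neumann series, $\Lambda$ contains all small $\lambda$.

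Take $\lambda\in\Lambda$. By Lemma \ref{fixed}, $G_\lambda(s^\alpha)\ge0$ for every bounded excessive $s$. Fubini's theorem gives $G_\lambda\phi_k^f\ge0$, and bounded convergence gives $W_\lambda f\ge0$. Since $G_\lambda=\II-\lambda W_\lambda$, we have the first inequality in (\ref{super}) for bounded $s$, and then for all $s$ by truncation. Applying it to the excessive function $s^{1/\alpha}$ gives the second.

In particular $\|W_\lambda\|\le1/\lambda$. The identity
$$
\II+\lambda'W=(\II+\lambda W)\big(\II+(\lambda'-\lambda)W_\lambda\big)
$$
and the Neumann series show that $(0,2\lambda)\subset\Lambda$. Hence $\Lambda=(0,\infty)$.
\end{proof}

\subsection{The embedding and proof of Theorem \ref{main}}

Fix $x\in E$. We construct the process and its embedding together.

\medskip\noindent
{\bf Step 1. Embedding a jump process.}
Fix $n\ge1$ and put $K=nW_n$. Consider the transient Borel right process on $E\times E$ whose first coordinate is constant and whose second coordinate moves as $X$. Let $\mu$ be a finite measure on $E$. Since $Ks\le s$ for excessive $s$, the potential of $\mu(dz)K(z,dy)$ for this process is dominated by that of $\mu(dz)\delta_z(dy)$. Theorem \ref{classical}(c) gives a randomized stopping time $\tau$ with
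$$
\PP_\mu(X_0\in dz,\ X_\tau\in dy)=\mu(dz)K(z,dy)\quad\hbox{on }E\times E .
$$

Start $X$ at $x$ and apply these rules in succession, for $\mu=K^j(x,\cdot)$, $j=0,1,\dots$, with independent uniform variables. We obtain stopping times $0=\tau_0\le\tau_1\le\cdots$ such that $(X_{\tau_j})$ is a Markov chain with kernel $K$. Here $\tau_{j+1}=\infty$ if $X_{\tau_j}=\partial$. Let $\Pi$ be an independent Poisson process of rate $n$, and put
$$
T^n_t=\tau_{\Pi_t},\qquad Y^n_t=X_{T^n_t}.
$$
The $T_t^n$ are stopping times for the filtration of $X$ enlarged at time zero by all the auxiliary randomness. The process $Y^n$ is Markov with bounded generator $n(K-\II)$. Since $(\II-K)W=W_n$, we have $n(K-\II)(Wf+f/n)=-f$. Thus, for bounded Borel $f$,
\begin{equation}\label{martn}
(Wf+f/n)(Y^n_t)+\int_0^tf(Y^n_r)\,dr
\end{equation}
is a martingale in the filtration of $Y^n$. In particular, with the finite measure $\rho=W(x,\cdot)+\delta_x$,
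\begin{equation}\label{occ}
\EE\int_0^\infty f(Y^n_t)\,dt\le\rho(f)\qquad(f\ge0).
\end{equation}

\medskip\noindent
{\bf Step 2. A limiting family of stopping times.}
Let ${\cal I}$ be the set of nondecreasing right-continuous maps from $[0,\infty)$ to $[0,\infty]$, with the topology of convergence almost everywhere. It is compact and metrizable by Helly's theorem. The laws of $(X,T^n)$ have the same first marginal. By the compactness theorem for stable convergence \cite{bc,jm}, there are a subsequence and a pair $(X,T)$, with $X$ of law $\PP_x$, such that
\begin{equation}\label{stable}
\EE\,\Psi(X,T^n)\longrightarrow\EE\,\Psi(X,T)
\end{equation}
for every bounded measurable $\Psi$ that is continuous in its second argument. All limits in $n$ below are along this subsequence.

Let $Z_1$ be a bounded measurable function of $(X_v)_{v\le r}$, let $Z_2$ be continuous on ${\cal I}$, and let $H$ be a bounded measurable function of a path. The identity
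$$
\EE\big[Z_1Z_2(T^n\wedge r)\,H(X_{r+\cdot})\big]=\EE\big[Z_1Z_2(T^n\wedge r)\,\EE_{X_r}H\big]
$$
passes to the limit by (\ref{stable}). So $X$ is Markov for the filtration $\sigma((X_v)_{v\le r},\,T\wedge r)$, $r\ge0$. Being a right process, it is strong Markov for the usual augmentation $({\cal G}_r)$ of this filtration. Every $T_t$ is a $({\cal G}_r)$-stopping time. Define the right-continuous process
$$
Y_t=X_{T_t}.
$$

\medskip\noindent
{\bf Step 3. Convergence of occupation integrals.}
For bounded Borel $f$ and $0\le a<b<\infty$, let $I^n(f;a,b)=\int_a^bf(Y^n_t)\,dt$, and define $I(f;a,b)$ in the same way from $Y$. We claim that any finite family of the variables $I^n$ converges jointly in law to the corresponding family of variables $I$.

Let $g_1(y)=\EE_y\int_0^\infty e^{-t}g_0(X_t)\,dt$. Then $0<g_1\le1$, $Ug_1\le1$, and $g_1=Ug_0-Ug_1$ is right-continuous along $X$. Let ${\cal C}$ be the set of products of $g_1$ with bounded continuous functions. For $f\in{\cal C}$ and $\varepsilon>0$ put
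$$
f^\varepsilon(r)=\frac1\varepsilon\int_r^{r+\varepsilon}f(X_v)\,dv,\qquad f^\varepsilon(\infty)=0 .
$$
Almost surely $\int_0^\infty|f(X_v)|\,dv<\infty$, so $f^\varepsilon$ is continuous on $[0,\infty]$. Hence $\int_a^bf^\varepsilon(T_t)\,dt$ is continuous in $T$, and (\ref{stable}) gives joint convergence in law for these smoothed integrals.

Put $d_\varepsilon(y)=\EE_y|f^\varepsilon(0)-f(y)|$. This tends boundedly to zero with $\varepsilon$. The strong Markov property at $T^n_t$ and (\ref{occ}) give
$$
\sup_n\EE\int_a^b|f^\varepsilon(T^n_t)-f(Y^n_t)|\,dt\le\rho(d_\varepsilon)\longrightarrow0 .
$$
Also $f^\varepsilon(T_t)\to f(Y_t)$ boundedly, by right-continuity of $f(X)$. This proves the claim for functions in ${\cal C}$.

It follows that $Y$ satisfies (\ref{occ}) for nonnegative $f\in{\cal C}$, and hence for all Borel $f\ge0$. Since ${\cal C}$ is dense in $L^1(\rho)$, the bound (\ref{occ}) for $Y^n$ and $Y$ extends the claim to bounded Borel functions.

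\medskip\noindent
{\bf Step 4. Identification of the resolvent.}
Let $({\cal H}_t)$ be the usual augmentation of the filtration of $Y$. Fix $0<t<t'$. Let $Z$ be a bounded, nonnegative, continuous function of finitely many variables $I(f_i;a_i,b_i)$ with $b_i\le t$, and let $Z^n$ be its analogue for $Y^n$. By right-continuity, such variables $Z$ generate $\sigma(Y_r:r<t)$.

Let $\phi=\phi_k^f$ be as in (\ref{trunc}). Since $K\phi\le\phi$, the process $\phi(Y^n)$ is a supermartingale. So, for $\delta>0$,
$$
\EE\big[Z^nI^n(\phi;t',t'+\delta)\big]\le\EE\big[Z^nI^n(\phi;t,t+\delta)\big].
$$
Let $n\to\infty$, divide by $\delta$ and let $\delta\to0$. As $\phi(Y)$ is right-continuous, we get $\EE[Z\phi(Y_{t'})]\le\EE[Z\phi(Y_t)]$. This extends to all bounded nonnegative $Z$ measurable for $\sigma(Y_r:r<t)$. Letting $t$ decrease to any given time, we see that $\phi(Y)$ is a right-continuous $({\cal H}_t)$-supermartingale.

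By Meyer's theorem \cite[VI.18]{dm}, the limit of an increasing sequence of right-continuous nonnegative supermartingales is almost surely right-continuous. Hence $Wf(Y)$ is almost surely right-continuous, for bounded $f\ge0$ and then for all bounded Borel $f$.

Now (\ref{martn}) gives
$$
\EE\Big[Z^n\Big(\frac{I^n(Wf;t',t'+\delta)-I^n(Wf;t,t+\delta)}{\delta}+I^n(f;t,t')\Big)\Big]=O(\delta+1/n)
$$
and $\delta^{-1}\EE\,I^n(Wf;0,\delta)=Wf(x)+O(\delta+1/n)$. Taking the same limits as before, we find that
$$
Wf(Y_t)+\int_0^tf(Y_r)\,dr
$$
is a right-continuous $({\cal H}_t)$-martingale, and that
\begin{equation}\label{initial}
\EE\,Wf(Y_0)=Wf(x).
\end{equation}
Apply this to $f-\lambda W_\lambda f$, whose image under $W$ is $W_\lambda f$, and integrate by parts. We obtain the bounded right-continuous martingale
$$
e^{-\lambda t}W_\lambda f(Y_t)+\int_0^te^{-\lambda r}f(Y_r)\,dr,
$$
whose mean is $W_\lambda f(x)$. Consequently, for every finite $({\cal H}_t)$-stopping time $S$,
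\begin{align}
\EE\int_0^\infty e^{-\lambda r}f(Y_r)\,dr&=W_\lambda f(x),\label{lap1}\\
\EE\Big[\int_0^\infty e^{-\lambda r}f(Y_{S+r})\,dr\,\Big|\,{\cal H}_S\Big]&=W_\lambda f(Y_S).\label{lap2}
\end{align}

\medskip\noindent
{\bf Step 5. The right process.}
Carry out the construction for each $x\in E$, and put ${\cal Q}_tf(x)=\EE f(Y_t)$. For bounded continuous $f$ this is right-continuous in $t$, with Laplace transform $W_\lambda f(x)$. So it does not depend on the choices made, and it is Borel in $x$. Inverting the Laplace transforms in (\ref{lap2}) gives
$$
\EE[f(Y_{S+t})\,|\,{\cal H}_S]={\cal Q}_tf(Y_S)\qquad(t\ge0).
$$
Thus $({\cal Q}_t)$ is a semigroup and $Y$ is strong Markov.

Let $D$ be the Borel set $\{y:{\cal Q}_0(y,\cdot)=\delta_y\}$. The case $t=0$ shows that $Y_S\in D\cup\{\partial\}$ almost surely, for every finite stopping time $S$. By the optional section theorem, $Y$ almost surely never visits $E\setminus D$, whatever $x\in E$ is. Restricted to starting points in $D$, it is therefore a Borel right process on $D$. It is embedded in $X$ by Step 2.

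Letting $\lambda\to0$ in (\ref{lap1}), we see that its potential kernel is the bounded kernel $W$. In particular $W(x,E\setminus D)=0$ for every $x\in E$. Since $h>0$, also $U(x,E\setminus D)=0$.

Finally, let $s$ be excessive for $X$. Then $s^\alpha$ satisfies (\ref{super}) and is right-continuous along $Y$. Hence $\lambda W_\lambda(s^\alpha)\uparrow s^\alpha$ on $D$ as $\lambda\to\infty$, which means that $s^\alpha$ is excessive for $Y$. This is (iii), and the choice $s=u(\cdot,y)$ completes (i). \hfill$\Box$

\subsection{Proof of Corollary \ref{euclid}}

Suppose that the integral diverges, and let $h>0$ be Borel. For some $\varepsilon>0$ the set $\{h>\varepsilon\}$ has a Lebesgue density point $x$. As $\Phi$ is decreasing, $\int u(x,\cdot)^\alpha h\,dm=\infty$. So $u^\alpha$ is not the Green function of a transient process.

Suppose that the integral converges. For a small ball $B$, the function $\int_Bu(\cdot,y)^\alpha dy$ is bounded on $B$, and hence on $E$ by Lemma \ref{holder}. Cover $E$ by countably many such open balls, and let $h$ be a sum of small positive multiples of their indicators. Then $W$ is bounded and $1/h$ is locally bounded. Let $Y$ be the process constructed above.

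We show that $D=E$. Fix $x\in E$, let $B_n$ be the ball of radius $1/n$ about $x$, and put
$$
\psi_n(z)=\int_{B_n}u(z,y)^\alpha dy\Big/\int_{B_n}u(x,y)^\alpha dy .
$$
Since $\Phi$ is decreasing, $\int_{B_n}\Phi(|z-y|)^\alpha dy$ is largest at $z=x$. So for large $n$ we have $\psi_n\le c^{2\alpha}$ on $B_n$, and then on $E$ by Lemma \ref{holder}. For $z\ne x$ we have $\psi_n(z)\to0$, because $u(z,\cdot)$ is bounded near $x$ and $\Phi(0+)=\infty$. On the other hand $\EE\psi_n(Y_0)=1$ by (\ref{initial}). Hence $\PP(Y_0=x)>0$, which forces $x\in D$.

It remains to change the speed. Put $L_t=\int_0^t(1/h)(Y_r)\,dr$. If $Y_t\ne\partial$, then $Y[0,t]\subset X[0,T_t]$ is relatively compact in $E$. So $L$ is finite, continuous and strictly increasing before the lifetime of $Y$. Let $\sigma_t=\inf\{r:L_r>t\}$, and put $T_\infty=\infty$. The classical time change $(Y_{\sigma_t})$ is a right process \cite[\S65]{sharpe}, and its potential kernel is $W(f/h)=\int u(\cdot,y)^\alpha f(y)\,dy$. It is embedded in $X$, since
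$$
\{T_{\sigma_t}<r\}=\bigcup_{q\in\mathbb{Q}_+}\{L_q>t,\ T_q<r\}\in{\cal G}_r .
$$
\hfill$\Box$

\section{Proof of Theorems \ref{rule}, \ref{inter} and Corollary \ref{cauchy}}

Now $E$ is finite and $U=(\II-P)^{-1}$. Run with a Poisson clock of rate one, the chain has Green function $U$ with respect to counting measure. Its finite excessive functions are the vectors $s\ge0$ with $Ps\le s$, and they include the columns of $U$. Take $W=U^{(\alpha)}$ in Proposition \ref{resolvent}. Since $\lambda(\II+\lambda W)^{-1}\to\II-Q_\alpha$ as $\lambda\to\infty$, we obtain
\begin{equation}\label{exc}
Q_\alpha(s^\alpha)\le s^\alpha,\qquad Q_\alpha s\le s\qquad\hbox{for excessive }s .
\end{equation}

\begin{proof}({\bf Theorem \ref{rule}.})
The inequality $N\ge0$ is (\ref{exc}) for the columns of $U$. Suppose that $x$ has just been recorded. Let $r_y\le U_{xy}$ be the mean number of failures at $y$ before the next record, and let $\Delta$ be the diagonal matrix with entries $1-a_{xy}$. The mean numbers of tests at the various states form the row vector $\delta_x+rP$. Therefore
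$$
r=(\delta_x+rP)\Delta .
$$
This equation has a unique solution, because $0\le P\Delta\le P$. The identity $N(\II-P)=\II-Q$ reads
$$
\delta_x+N_{x\cdot}P=N_{x\cdot}+Q_{x\cdot},
$$
so the solution is $r=N_{x\cdot}$. The next recorded state thus has law $(\delta_x+rP)(\II-\Delta)=Q_{x\cdot}$. With the remaining probability the path dies first. The strong Markov property finishes the proof.
\end{proof}

The upper bound in Theorem \ref{inter} rests on the sign of a second difference.

\begin{lemma}\label{second}
Let $\beta,\gamma\ge1$. Let $e_{yz}$ be the probability that independent chains with kernels $Q_\beta$ and $Q_\gamma$, started at $y$ and $z$, visit a common state of $A$. Put
$$
d=(\II-Q_\beta)\,e\,(\II-Q_\gamma)',
$$
where the prime denotes transposition. Then $d_{yz}\le0$ unless $y=z\in A$.
\end{lemma}

\begin{proof}
Let $B$ and $C$ be the sets of states visited by the two chains from time one onwards; they may be empty. Let $J(B,C)$ be the indicator of $B\cap C\cap A\ne\emptyset$. By the Markov property, $d_{yz}$ is the expectation of
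$$
J(B\cup\{y\},C\cup\{z\})-J(B,C\cup\{z\})-J(B\cup\{y\},C)+J(B,C).
$$
Unless $y=z\in A$, the first indicator is the maximum of the second and the third. The fourth is at most their minimum. So the expression is nonpositive.
\end{proof}

\begin{proof}({\bf Theorem \ref{inter}.})
We begin with the upper bound for $k=2$, writing $\beta=\alpha_1$ and $\gamma=\alpha_2$. Put $\phi(v)=e_{vv}$. By the definition of $d$,
$$
\phi(v)=\sum_{y,z}d_{yz}\,U_{vy}^\beta U_{vz}^\gamma=\sum_{y,z}d_{yz}\,s_{yz}(v)^\alpha,
\qquad s_{yz}(v)=U_{vy}^{\beta/\alpha}\,U_{vz}^{\gamma/\alpha}.
$$
Each $s_{yz}$ is a weighted geometric mean of two excessive functions, so it is excessive by H\"older's inequality. By (\ref{exc}), $(\II-Q_\alpha)(s_{yz}^\alpha)\ge0$. For $y=z$ this vector is the indicator of $\{y\}$. Lemma \ref{second} now gives
$$
(\II-Q_\alpha)\phi\le0\quad\hbox{outside }A .
$$
Hence $\phi$, evaluated along the chain with kernel $Q_\alpha$ stopped on entering $A$, is a submartingale. This chain enters $A$ or dies in finite time, and $\phi\le1$. We conclude that $\phi(x)\le\PP(R^\alpha\cap A\ne\emptyset)$.

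For general $k$, condition on $R_3,\dots,R_k$ and apply the case $k=2$ to the set $A\cap R_3\cap\dots\cap R_k$. This replaces $R_1\cap R_2$ by an independent copy of $R^{\alpha_1+\alpha_2}$ without decreasing the probability. Induction gives the upper bound.

For the lower bound, let $\pi_y$ be the probability that the chain with kernel $Q_\alpha$ first enters $A$ at $y$, and let $p=\sum_y\pi_y$. We may assume $p>0$. The sums below run over the support of $\pi$, where $U_{xy}>0$. Put $M_{yz}=U_{yz}/U_{xz}$. The strong Markov property gives $\sum_y\pi_yM_{yz}^\alpha=1$ for $z$ in this support. Let $\ell_i(y)$ be the number of visits of the $i$-th chain to $y$, and set
$$
\Sigma=\sum_y\pi_y\,U_{xy}^{-\alpha}\prod_{i=1}^k\ell_i(y).
$$
Then $\EE\Sigma=p$. Considering the two possible orders of the visits,
$$
\EE[\ell_i(y)\ell_i(z)]\le(U_{xy}U_{xz})^{\alpha_i}\big(M_{yz}^{\alpha_i}+M_{zy}^{\alpha_i}\big).
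$$
Chebyshev's sum inequality gives $\prod_i(a^{\alpha_i}+b^{\alpha_i})\le2^{k-1}(a^\alpha+b^\alpha)$ for $a,b\ge0$. Hence
$$
\EE\Sigma^2\le2^k\sum_{y,z}\pi_y\pi_zM_{yz}^\alpha=2^kp .
$$
So $\PP(\Sigma>0)\ge(\EE\Sigma)^2/\EE\Sigma^2\ge2^{-k}p$, as required.
\end{proof}

\begin{proof}({\bf Corollary \ref{cauchy}.})
Let $S^1,S^2$ be independent simple random walks on $\ZZ^3$ started at $0$. We use three standard estimates (see \cite{ll}).
\begin{itemize}
\item The Green function satisfies $G(z)\sim c_0/|z|$ as $|z|\to\infty$.
\item The normalized occupation measure of $l$ steps has mean energy $O(l^{-1/2})$. So these steps have capacity at least $c\sqrt l$, with probability as close to one as we wish if $c$ is small.
\item A walk started in the ball $B(z,2r)$ hits a set $\Gamma\subset B(z,2r)$ before leaving $B(z,4r)$ with probability at least $c\,{\rm cap}(\Gamma)/r$.
\end{itemize}

Let $\psi\ge0$ be continuous with compact support, and assume that $V\psi(z)=\int|z-y|^{-2}\psi(y)\,dy>1$ on $A$. The infimum of $V\psi(0)$ over such $\psi$ is $\PP(C\hbox{ hits }A)$, as one sees by mollifying the Cauchy equilibrium measures of small neighbourhoods of $A$. Choose $\delta>0$ such that $V\psi>1$ on the closed $4\delta$-neighbourhood $O$ of $A$.

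Put $\mu_y=c_0^{-2}n^{-1}\psi(y/n)$ for $y\in\ZZ^3$. Then
$$
\sum_yG(z-y)^2\mu_y-V\psi(z/n)\longrightarrow0
$$
uniformly in $z$. So for large $n$ the sum is at least one on $nO\cap\ZZ^3$. Watch the walks only on a finite set containing $0$, $nO\cap\ZZ^3$ and the support of $\mu$. This gives a finite chain whose potential is the restriction of $G$. The sum is excessive for the corresponding kernel $Q_2$, so it bounds the probability that the $Q_2$-chain hits $nO$. Theorem \ref{inter} gives
\begin{equation}\label{upperwalk}
\limsup_{n\to\infty}\PP(S^1\hbox{ and }S^2\hbox{ visit a common point of }nO)\le V\psi(0).
\end{equation}

Now fix $j\ge1$, and put $\varepsilon=4^{-j}\delta$ and $r_i=4^i\varepsilon n$. Cover $A$ by $O(64^j)$ open balls $B(z,\varepsilon)$ with centres in $A$. For a centre $z$, follow $S^1$ after its first visit to $B(nz,r_0)$, if there is one. For $1\le i\le j$, consider the $\lceil\theta r_i^2\rceil$ steps that follow its next exit from $B(nz,r_i)$. Call $i$ good if these steps stay in $B(nz,2r_i)$ and have capacity at least $c_1r_i$. This is decided before the exit from $B(nz,r_{i+1})$.

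Choose $\theta$, and then $c_1$, so small that for large $n$ each $i$ is bad with conditional probability at most $2^{-16}$. These constants do not depend on $j$. At least half of the indices are bad with probability at most $2^j2^{-8j}$. So, outside an event of probability $O(2^{-j})$, every ball $B(nz,r_0)$ visited by $S^1$ has at least $j/2$ good indices.

Fix such a path $S^1$, and wait until $S^2$ enters one of these balls. For each good $i$, between its subsequent exits from $B(nz,r_i)$ and $B(nz,r_{i+1})$, it hits the path of $S^1$ with conditional probability at least $c_2>0$. Such a hit occurs in $nO$. All these attempts fail with probability at most $(1-c_2)^{j/2}$.

If the Brownian paths have a common point in $A$, they both visit one of the open balls $B(z,\varepsilon)$. By Donsker's theorem, the left side of (\ref{upperwalk}) is therefore at least
$$
\PP\big(B^1[0,\infty)\cap B^2[0,\infty)\cap A\ne\emptyset\big)-O(2^{-j})-(1-c_2)^{j/2}.
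$$
Let $j\to\infty$ and take the infimum over $\psi$.
\end{proof}

\end{document}
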